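\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\C{{\mathbb{C}}}
\def\D{{\mathbb{D}}}
\def\N{{\mathbb{N}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\Hp{{\mathbb{H}}}
\def\Circ{{\mathbb{S}}}
\def\J{{\mathcal{J}}}
\newcommand{\A}{\operatorname{A}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Spiders' webs and connected Julia sets]{Spiders' webs for Poincar\'e functions of polynomials with connected Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mihaljevi\'c-Brandt and Peter conjectured that the (fast) escaping set of a Poincar\'e function of a polynomial $p$ at a repelling fixed point $z_0$ is a spider's web only if $\{z_0\}$ is a component of the Julia set. We show that, after an affine conjugation of $p$, this fails for every polynomial with connected Julia set in which $z_0$ is separated from the non-repelling cycles by pairs of external rays. Nothing is assumed about the critical orbits. In particular, the conjecture fails for every parameter of the Mandelbrot set outside the closed main cardioid. For postcritically finite polynomials we determine exactly when it holds.
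\end{abstract}

\maketitle

\section{Introduction}

The \emph{escaping set} of a transcendental entire function $f$ is
\[
\I(f):=\{z\in\C: f^n(z)\to\infty\};
\]
its systematic study goes back to Eremenko \cite{Er}, and \cite{BR} is a recent survey. Write $\M(f,r):=\max_{|z|=r}|f(z)|$, let $\M^n$ be the $n$-th iterate of this function, and fix $R$ with $\M(f,r)>r$ for $r\geq R$. The \emph{fast escaping set} \cite{BH,RS2} is
\[
\A(f):=\bigcup_{l\geq0}f^{-l}(\A_R(f)),\qquad
\A_R(f):=\{z:|f^n(z)|\geq \M^n(R)\text{ for all }n\geq0\}.
\]
A connected set is a \emph{spider's web} if it contains the boundaries of an increasing sequence of bounded simply connected domains that exhaust $\C$. If $\A_R(f)$ is a spider's web then so is $\A(f)$, and if $\A(f)$ is one then so is $\I(f)$ \cite{RS2}.

Let $p$ be a polynomial of degree $d\geq2$ with a repelling fixed point $z_0$ of multiplier $\lambda$. A \emph{Poincar\'e function}, or \emph{linearizer}, of $p$ at $z_0$ is an entire function $L$ with
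\[
L(0)=z_0,\qquad L'(0)\neq0,\qquad p(L(z))=L(\lambda z).
\]
Let $\J_{z_0}(p)$ be the component of the Julia set $\J(p)$ that contains $z_0$. Mihaljevi\'c-Brandt and Peter \cite[Theorem 1.1]{MP} proved that $\A_R(L)$ is a spider's web if and only if $\J_{z_0}(p)=\{z_0\}$. They conjectured that the same dichotomy holds for $\A(L)$ and $\I(L)$.

One counterexample follows from a theorem of Rempe \cite{Re}, which states that $\A(\cosh)$ is a spider's web. Indeed, $\cosh$ is conjugate to $i\sinh z-i\pi/2$, which is a linearizer of a conjugate of $3z-4z^3$. Rempe's argument extends to certain other functions with finitely many critical values, all of them fast escaping. The singular set of a linearizer, however, is the postcritical set of $p$, which is usually infinite and can contain continua.

In this paper we show that failure of the conjecture is a general phenomenon. If $\phi(z)=az+b$, then $\phi\circ L=aL+b$ is a linearizer of $\phi\circ p\circ\phi^{-1}$. Up to affine conjugacy, these functions are all the linearizers of the conjugates of $p$ at the corresponding fixed point. So for connected $\J(p)$ the conjecture predicts that none of them has a spider's web as its (fast) escaping set.

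A \emph{cut} is the union of two distinct external rays and a common landing point, where the orbit of this point contains a repelling periodic point. A cut \emph{separates} two points if they lie in different components of its complement.

\begin{thm}\label{main}
Let $p$ be a polynomial of degree $d\geq2$ with connected Julia set, and let $L$ be a linearizer of $p$ at a repelling fixed point $z_0$. Suppose that each non-repelling periodic point of $p$ is separated from $z_0$ by a cut. Then there are $a\in\C^*$ and $b\in\C$ such that $\A(aL+b)$ and $\I(aL+b)$ are spiders' webs.
\end{thm}

The hypothesis concerns only finitely many points. It cannot be omitted, as the last statement of the following corollary shows.

\begin{cor}\label{cor}
The conclusion of Theorem \ref{main} holds in each of the following cases:
\begin{itemize}
\item[(i)] $\J(p)$ is connected and all cycles of $p$ are repelling;
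\item[(ii)] $p(z)=z^2+c$, where $c$ is in the Mandelbrot set but not in the closed main cardioid, and $z_0$ is the landing point of the ray of angle $0$;
\item[(iii)] $p$ is postcritically finite and $z_0$ is not on the boundary of a bounded Fatou component.
\end{itemize}
If $p$ is postcritically finite and $z_0$ is on the boundary of a bounded Fatou component, then neither $\A(aL+b)$ nor $\I(aL+b)$ is a spider's web for any $a\in\C^*$, $b\in\C$.
\end{cor}

For an arbitrary polynomial, the dichotomy does extend to $\A$ and $\I$ if one quantifies over all normalizations of $L$ (Proposition \ref{allc}). We do not obtain a classification of all pairs $(p,z_0)$. The hypothesis of Theorem \ref{main} is not necessary (Proposition \ref{real}), and in general we leave open the case where $z_0$ cannot be separated from a non-repelling cycle. We also leave open the case where $\J(p)$ is disconnected and $\J_{z_0}(p)\neq\{z_0\}$.

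The proof has two parts. In Section \ref{trees} we show that $L$ cannot stay close to a generic tree along a path that crosses a wide annulus. In Section \ref{constr} we choose $a$ and $b$ so that one critical value lies on a fast escaping arc whose preimages divide the singular set into thin strips and one thin comb. The orbits of the other singular values play no role.

\section{Preliminaries}

We write $\D_r$ and $\Circ_r$ for the disk and the circle of radius $r$ about $0$, $\Hp$ for the right half-plane, and $\Log$ for the principal logarithm. We often identify a path with its image.

\subsection{Background on dynamics of entire maps}

We use the following results of Rippon and Stallard \cite[Theorem 2]{RS1} and Sixsmith \cite[Theorems 1.4 and 1.5]{Si}.

\begin{thm}\label{known}
Let $f$ be a transcendental entire function.
\begin{itemize}
\item[(i)] The set $\A(f)$, respectively $\I(f)$, is a spider's web if and only if it separates some point of $\J(f)$ from $\infty$.
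\item[(ii)] If $f$ has a bounded singular set and a logarithmic singularity over a finite value, then $\I(f)$ is not a spider's web.
\end{itemize}
\end{thm}

Suppose that $\log\M(f,r)=O(r^\rho)$ and $c>0$. Then
\begin{equation}\label{fast}
|f^k(z)|\geq R_k\to\infty\ \text{ and }\ \log R_{k+1}\geq cR_k^\rho\ \text{ for all large }k
\quad\Longrightarrow\quad z\in\A(f),
\end{equation}
because $\M(f,\eps R_k)\leq\eps R_{k+1}$ for a small $\eps>0$ and all large $k$.

Recall that a path containing no critical or asymptotic values of $f$ has a unique lift from each preimage of its initial point. Recall also that a function of finite order has only finitely many asymptotic values, by the Denjoy--Carleman--Ahlfors theorem.

The next criterion is a variant of the loop constructions in \cite{RS2,Ev,ER}.

\begin{prop}\label{crit}
Let $f$ be a transcendental entire function, let $H\subset\A(f)$ be closed and let $\kappa>1$. Suppose that, for all large $r$, every path from $\Circ_r$ to $\Circ_{r^\kappa}$ contains a point $z$ with $z\in H$ or $|f(z)|\geq\M(f,r)^\kappa$. Then $\A(f)$ and $\I(f)$ are spiders' webs.
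\end{prop}

\begin{proof}
Let $R$ be large and $r_k:=\M^k(R)$. Let $E_n$ be the set of all $z$ for which there is $m\leq n$ such that $|f^k(z)|\geq r_k$ for $0\leq k\leq m$, and either $m=n$ or $f^m(z)\in H$. These sets are closed and decreasing, and $E:=\bigcap E_n\subset\A(f)$.

Consider a path that crosses the annulus $\{r_k\leq|z|\leq r_k^\kappa\}$ and stays in it. Either it meets $H$, or its image has a subpath that does the same for the next annulus. By induction, every path from $\Circ_R$ to $\Circ_{R^\kappa}$ meets each $E_n$, and hence meets $E$. So $E$ separates $\D_R$ from $\infty$, and Theorem \ref{known}(i) applies.
\end{proof}

\subsection{Poincar\'e functions}

Let $K$ be the filled Julia set of $p$ and $g$ its Green function, so that $g\circ p=d\cdot g$ and $g(z)=\log^+|z|+O(1)$. With $\rho:=\log d/\log|\lambda|$, the functional equation gives
\begin{equation}\label{growth}
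g(L(z))=O(|z|^\rho).
\end{equation}
The following is the form of the conjecture that is always true.

\begin{prop}\label{allc}
Let $L_c(z):=L(cz)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\J_{z_0}(p)=\{z_0\}$;
\item[(ii)] $\A(L_c)$ is a spider's web for all $c\in\C^*$;
\item[(iii)] $\I(L_c)$ is a spider's web for all $c\in\C^*$.
\end{itemize}
\end{prop}

\begin{proof}
By \cite{MP,RS2}, (i) implies (ii) and (ii) implies (iii). If (i) fails, then the component $X$ of $L^{-1}(\J_{z_0}(p))$ containing $0$ is non-degenerate. Since $\lambda X\subset X$, it is unbounded. Let $\D_R\supset K$. For small $c$ we have $L_c(\D_R)\subset\D_R$, so the unbounded connected set $\D_R\cup c^{-1}X$ does not meet $\I(L_c)$. Thus (iii) fails.
\end{proof}

From now on, $\J(p)$ is connected. By \cite[Proposition 3.2]{MP}, the singular set of $L$ is the postcritical set of $p$, and so lies in $K$. By the same result, $L$ has a critical point unless $p$ is conjugate to $z^d$.

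The components of $L^{-1}(\C\setminus K)$ are called \emph{tracts}; compare \cite{EL}. There are finitely many, and $L$ maps each onto $\C\setminus K$ as a universal covering. Replacing $p$ by an iterate changes neither $L$, $K$, $\rho$ nor the cuts. So we may assume that each tract $T$ satisfies $\lambda T=T$. Using the B\"ottcher map, we obtain a conformal map $\psi:\Hp\to T$ such that $\psi(d\zeta)=\lambda\psi(\zeta)$, the function $E:=L\circ\psi$ is $2\pi i$-periodic, and
\begin{equation}\label{E}
g(E(\zeta))=\re\zeta,\qquad E(\zeta)=e^{\zeta-\omega}\bigl(1+O(e^{-\re\zeta})\bigr)\quad\text{as }\re\zeta\to\infty.
\end{equation}
The constant $\omega$ is determined modulo $2\pi i$.

Since $0\notin T$, there is a univalent branch $\Psi$ of $\log\psi$. It satisfies $\Psi(d\zeta)=\Psi(\zeta)+\tau$, where $e^\tau=\lambda$ and hence $\re\tau>0$. Koebe's theorem gives $|\Psi'(\zeta)|\leq2/\re\zeta$. Integrating along a hyperbolic geodesic, we get
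\begin{equation}\label{koebe}
|\Psi(\zeta)-\Psi(\zeta')|\leq4\log(2+|\zeta-\zeta'|)\qquad(\re\zeta,\ \re\zeta'\geq1).
\end{equation}
In each sector $\{|\arg\zeta|\leq\vartheta\}$ with $\vartheta<\pi/2$, periodicity gives
\begin{equation}\label{sector}
\Psi(\zeta)=\tau\log_d|\zeta|+O(1),\qquad|\Psi'(\zeta)|\asymp1/|\zeta|.
\end{equation}

The analytic curve $\gamma:=\{\Psi(\tau t):t>0\}$ is invariant under translation by $\tau$. It projects to a simple closed curve in the torus $\C/(\tau\Z+2\pi i\Z)$, and this curve is isotopic to a straight one. Hence there is a homeomorphism $\chi:\R^2\to\C$ such that
\begin{equation}\label{chi}
\chi(\R\times\{0\})=\gamma,\qquad\chi(x,y)-\tau x-2\pi iy\ \text{ is $\Z^2$-periodic}.
\end{equation}

\subsection{Polynomial dynamics near repelling fixed points}

The rays landing at a repelling periodic point are periodic and finite in number \cite[\S18]{Mi}. We also need the following theorem of Blokh, Fokkink, Mayer, Oversteegen and Tymchatyn \cite[Section 7.5]{BFMOT}.

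\begin{thm}\label{bfmot}
Let $X\subset\J(p)$ be a non-separating continuum with $p(X)\subset X$. If all fixed points in $X$ are repelling and all external rays landing at them are fixed, then $X$ is a point.
\end{thm}

It implies that the fiber of $z_0$ is trivial, in the spirit of \cite{Sch}.

\begin{prop}\label{fiber}
Under the hypotheses of Theorem \ref{main}, every point of $K\setminus\{z_0\}$ is separated from $z_0$ by a cut.
\end{prop}

\begin{proof}
Passing to an iterate, we may assume that the rays landing at $z_0$ are fixed. Let $X$ be the set of points of $K$ that no cut separates from $z_0$. It is the intersection of $K$ with the closed sides containing $z_0$ of all cuts that avoid $z_0$. Each cut meets $K$ in one point, so $X$ is a non-separating continuum. If a cut $C$ separates $p(z)$ from $z_0$, then some cut in $p^{-1}(C)$ separates $z$ from $z_0$. Hence $p(X)\subset X$.

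If $X$ meets a Fatou component, then it contains its closure. By Sullivan's theorem it then contains a non-repelling periodic point, contrary to the hypothesis. So $X\subset\J(p)$, and all fixed points in $X$ are repelling.

Suppose that a non-fixed ray lands at a fixed point $x\in X\setminus\{z_0\}$. Then $X$ lies in the closure of one of the sectors bounded by the rays at $x$. Near $x$, the map $p$ takes this sector to a different one, which contradicts $p(X)\subset X$. So $X=\{z_0\}$ by Theorem \ref{bfmot}.
\end{proof}

\section{Preimages of trees under a linearizer}\label{trees}

By a \emph{tree} we mean a compact finite topological tree in $\C$.

\begin{lem}\label{oneend}
Let $\Phi$ be a non-constant entire function, and let $\Gamma$ be a tree containing at most one point that is a critical or asymptotic value of $\Phi$. Then each compact set meets only finitely many components of $\Phi^{-1}(\Gamma)$. Each component is either compact or the union of a compact set and one arc tending to $\infty$.
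\end{lem}

\begin{proof}
The first claim holds because $\Phi^{-1}(\Gamma)$ is closed and locally connected.

Let $v\in\Gamma$ be the exceptional point, or any point if there is none. Let $\Gamma'$ be a component of $\Gamma\setminus\{v\}$. By path lifting, each component of $\Phi^{-1}(\Gamma')$ is mapped homeomorphically onto $\Gamma'$. As we approach $v$ in $\Gamma'$, the inverse map tends either to $\infty$ or to a point of the discrete set $\Phi^{-1}(v)$. So a component of $\Phi^{-1}(\Gamma)$ is either a single lift of the first kind, or consists of finitely many lifts of the second kind joined at one point.
\end{proof}

We will twice use the following observation. Suppose that a path meets a closed set $Z$ only inside a Jordan domain $\Delta$, and that its endpoints lie outside $\Delta$ in different components of $\C\setminus Z$. Then
\begin{equation}\label{sub}
\begin{gathered}
\text{it has a subpath in $\overline\Delta$ whose endpoints lie on $\partial\Delta$}\\
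\text{and in different components of $\C\setminus Z$.}
\end{gathered}
\end{equation}
Indeed, stop at the first time the path is outside $\Delta$ in a new component, and start at the last earlier time it is outside $\Delta$.

\begin{prop}\label{short}
Under the hypotheses of Theorem \ref{main}, there is a countable set $\Sigma\subset K$, containing the critical and asymptotic values of $L$, with the following property. For every tree $\Gamma$ that contains at most one point of $\Sigma$, there are an open set $O\supset\Gamma$ and $C>1$ such that no path in $L^{-1}(O)$ joins $\Circ_r$ to $\Circ_{Cr}$ for any $r\geq1$.
\end{prop}

\begin{proof}
Let $L$ be injective on $\overline{\D_\varrho}$. By Proposition \ref{fiber} and compactness, there are finitely many cuts such that each point of $K\cap L(\Circ_\varrho)$ is separated from $z_0$ by one of them. Choose an iterate $P=p^\nu$ that maps all rays of these cuts to rays fixed by $P$.

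Consider one of these cuts, say $Z$, with landing point $y$. Let $e$ be the local degree of $P$ at $y$, and let $L_x$ be a linearizer of $P$ at the repelling fixed point $x:=P(y)$. Put $\Phi(u):=L_x(u^e)$ and choose $\mu$ with $\mu^e=P'(x)$. There is a conformal map $\theta$ near $0$ with $\theta(0)=y$ and $P\circ\theta=\Phi$. Thus
\begin{equation}\label{zoom}
P^{j}(\theta(u))=\Phi(\mu^{j-1}u)\qquad(j\geq1).
\end{equation}
Each ray in $P(Z)$ lifts under $L_x$ to an arc from $0$ to $\infty$ that is invariant under multiplication by $P'(x)$. Let $\Upsilon$ be the preimage of these arcs, including $0$, under $u\mapsto u^e$. Then $\Upsilon$ consists of finitely many arcs from $0$ to $\infty$, we have $\mu\Upsilon=\Upsilon$, and $\Phi\to\infty$ along $\Upsilon$. Near $0$, the set $\theta^{-1}(Z)$ coincides with two of these arcs. So points near $0$ whose images under $\theta$ are separated by $Z$ are themselves separated by $\Upsilon$.

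Let $\Sigma$ consist of the critical and asymptotic values of $L$ and of the finitely many functions $\Phi$. These functions have finite order, so $\Sigma$ is a countable subset of $K$.

Suppose that the claim fails for $\Gamma$. Then there are $r_k\geq1$ and paths $\sigma_k$ from $\Circ_{r_k}$ to $\Circ_{kr_k}$ such that $L(\sigma_k)$ lies within distance $1/k$ of $\Gamma$. Let $j_k$ be the largest integer with $|\lambda|^{\nu j_k}\varrho\leq kr_k$. Then $j_k\to\infty$, and $\lambda^{-\nu j_k}\sigma_k$ has a subpath from a point tending to $0$ to a point of $\Circ_\varrho$. Let $\alpha_k$ be the image of this subpath under $L$.

Since $P^{j_k}(\alpha_k)\subset L(\sigma_k)$ is uniformly bounded, $g\to0$ uniformly on $\alpha_k$. The initial points of $\alpha_k$ tend to $z_0$. After passing to a subsequence, the terminal points tend to a point of $K\cap L(\Circ_\varrho)$. This point is separated from $z_0$ by one of our cuts $Z$, and we use the notation above for this cut.

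Fix a small $\eps>0$. For large $k$, the path $\alpha_k$ meets $Z$ only in $\theta(\D_\eps)$, because $g$ is bounded below on the rest of $Z$. Apply \eqref{sub}, then $\theta^{-1}$, and then multiply by $\mu^{j_k-1}$. By \eqref{zoom} we obtain paths $\pi_k$ such that $\Phi(\pi_k)$ lies within distance $1/k$ of $\Gamma$. Their endpoints tend to $\infty$ and are separated by $\Upsilon$.

Choose $R_0$ such that $\Phi(\Upsilon\setminus\D_{R_0})$ has distance more than $1$ from $\Gamma$. For $R>R_0$, apply \eqref{sub} to $\pi_k$, $\Upsilon$ and $\D_R$, and take a Hausdorff limit. We obtain a continuum in $\Phi^{-1}(\Gamma)$ that meets $\overline{\D_{R_0}}$ and contains two points of $\Circ_R$ separated by $\Upsilon$. For large $R$ this contradicts Lemma \ref{oneend}.
\end{proof}

\section{Construction of the spiders' webs}\label{constr}

Until the end of the proof of Theorem \ref{main}, we assume its hypotheses and let $\Sigma$ be as in Proposition \ref{short}.

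\subsection{Choice of constants}

The polynomial $z^d$ has no cuts, so $L$ has a critical point $w$. Conjugating $p$ by a translation and a rotation does not change the family $\{aL+b\}$. We may therefore assume that $L(w)=0$ and that no horizontal line contains two points of $\Sigma$.

The ray $[0,\infty)$ contains no point of $\Sigma$ other than $0$. So it has at least two lifts starting at $w$, and these contain no further critical points. Call two of them $\ell_1^0$ and $\ell_2^0$. Let $T$ be the tract in which $\ell^0_1$ ends. From now on $\psi,E,\Psi,\tau,\gamma,\chi$ belong to $T$, and we fix $\omega$ so that
\[
\ell_1^0(t)=\psi(\log t+\omega+o(1))\qquad\text{as }t\to\infty.
\]
If $\ell^0_2$ also ends in $T$, then it satisfies the same formula with $\omega+2\pi im$ for an integer $m\neq0$. After interchanging the lifts if necessary, we have $m\geq1$.

Fix $t_0$ so large that $K\subset\D_{t_0/4}$ and the error term in \eqref{E} is small where $|E|\geq t_0/2$. Fix $x_0>1$ and $N\in\N$ with
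\[
\D_{2t_0}\subset K_0:=\{g\leq x_0\}\subset\{x+2\pi iy/\tau:|x|,|y|<N-1\},
\]
and put $\Hp_0:=\{\re\zeta>x_0\}$.

Each of the horizontal segments
\[
I_y:=\{x+2\pi iy/\tau:|x|\leq N\},\qquad |y|\leq N,
\]
contains at most one point of $\Sigma$. By compactness there is $\delta>0$ such that the conclusion of Proposition \ref{short} holds for the $\delta$-neighbourhood of every $I_y$, with a common constant $C$.

The curve $\gamma$ has zero area and $\Psi$ is open. So we can choose $\zeta^*\in\Hp$ below the line $\tau\R$ such that
\begin{equation}\label{generic}
(\Psi(\zeta^*)+S\tau\Sigma)\cap(\gamma+2\pi i\Z)=\emptyset\qquad\text{for all }S\in\N.
\end{equation}
As $0\in\Sigma$, there is an integer $\nu$ such that
\[
\Psi(\zeta^*)+2\pi i\nu=\chi(x_*,y_*)\qquad\text{with }0<y_*<1.
\]
Let $\Lambda$ be a sector as in \eqref{sector} that contains $\tau$ and $\zeta^*$ in its interior.

Now fix a large integer $S$. Put $N_1:=NS$ and
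\[
\Xi(x,y):=\frac{\chi(x,y)-\Psi(\zeta^*)}{S\tau},\qquad
Q:=[-N_1,N_1]\times[-N_1-\tfrac12,N_1+\tfrac12].
\]
By \eqref{chi}, $\Xi(x,y)$ differs from $(x+2\pi iy/\tau)/S$ by at most a constant times $1/S$. So, for large $S$:
\begin{itemize}
\item[(a)] $K_0\subset\Xi((-N_1+3,N_1-3)^2)$, and $\Xi(0,\frac12)$ and $\Xi(0,\frac32)$ are interior points of $K_0$;
\item[(b)] for $|j|\leq N_1$, the set $\Xi([-N_1,N_1]\times[j-1,j+2])$ lies within distance $\delta/2$ of $I_{j/S}$.
\end{itemize}
Further lower bounds on $S$ appear below; they depend only on the data chosen before $S$.

Consider the comb
\[
\Gamma:=\Xi\Bigl((\{-N_1\}\times[-N_1,N_1])\cup([-N_1,N_1]\times\{-N_1,\dots,N_1\})\Bigr).
\]
Its teeth avoid $\Sigma$ by \eqref{generic}, and its back avoids $K$ by (a). Let $O$ be the neighbourhood of $\Gamma$ given by Proposition \ref{short}. Fix $\eps\in(0,\frac14)$ such that
\begin{itemize}
\item[(c)] $O$ contains $\Xi(\{-N_1\}\times[-N_1-\eps,N_1+\eps])$ and all points $\Xi(x,y)$ with $(x,y)\in Q$ and $\dist(y,\Z)\leq\eps$.
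\end{itemize}

The construction depends on one more large integer $n$. The symbols $o(\cdot)$ and $O(\cdot)$ now refer to $n\to\infty$. They are uniform in all other variables, but may depend on the constants above.

\subsection{The function and a fast escaping arc}

We will have to keep track of branches of logarithms. For $f\in\{\psi,\Psi\}$, univalence gives a holomorphic logarithm $\Theta_f(z,\zeta)$ of $(f(z)-f(\zeta))/(z-\zeta)$ on $\Hp\times\Hp$. For a large constant $C'$, the set $\{(z,\zeta)\in\Lambda^2:|z|\geq C'|\zeta|\}$ is connected. By \eqref{sector}, we can normalize so that on this set
\begin{equation}\label{Theta}
\begin{aligned}
\Theta_\psi(z,\zeta)&=\Psi(z)+\Log(1-\psi(\zeta)/\psi(z))-\Log(z-\zeta),\\
\Theta_\Psi(z,\zeta)&=\Log(\Psi(z)-\Psi(\zeta))-\Log(z-\zeta).
\end{aligned}
\end{equation}
Multiplying both variables by $d$ adds $\tau-\log d$ to $\Theta_\psi$ and $-\log d$ to $\Theta_\Psi$. It follows that $\Theta_f(z,\zeta)=O(\log|z|)$ for large $z,\zeta\in\Lambda$ with $|\zeta|=O(|z|)$.

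Put $\xi_1:=d^n\zeta^*$ and consider the equation
\begin{equation}\label{zeta0}
\zeta_0+\Theta_\psi(\zeta_0,\zeta_0)=\Psi(\xi_1)+2\pi i\nu+\omega-\Theta_\Psi(\xi_1,\xi_1)-\Log(S\tau).
\end{equation}
The right-hand side is $n(\tau+\log d)$ plus a constant. By Rouch\'e's theorem there is a solution
\[
\zeta_0=n(\tau+\log d)+O(\log n).
\]
Let $C_1$ be the constant, independent of $S$ and $n$, that is defined in the proof of Lemma \ref{arc}. For a parameter $\zeta_1$ with $|\zeta_1-\xi_1|\leq C_1$, define
\[
b:=\psi(\zeta_0),\qquad a:=\frac{\psi(\zeta_1)-b}{E(\zeta_0)},\qquad\phi(z):=az+b,\qquad F:=\phi\circ L.
\]
Then $F(b)=\psi(\zeta_1)$. Note that $|b|\asymp n^{1/\rho}$ and $|\psi(\zeta_1)|\asymp|\lambda|^n$. By \eqref{E} and \eqref{zeta0}, there is a logarithm of $a$ with
\begin{equation}\label{loga}
\begin{aligned}
\log a&=\Psi(\zeta_1)+2\pi i\nu+\omega-\zeta_0+o(1)\\
&=\Theta_\psi(\zeta_0,\zeta_0)+\Theta_\Psi(\xi_1,\xi_1)+\Log(S\tau)+o(1).
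\end{aligned}
\end{equation}
Put $q:=\omega-\log a$. Then $q=n\log d+O(\log n)$, and for large $\re\zeta$ we have
\begin{equation}\label{Fpsi}
F(\psi(\zeta))=b+e^{\zeta-q}\bigl(1+O(e^{-\re\zeta})\bigr).
\end{equation}

On $\Hp_1:=\{\re\zeta>\frac12\re\xi_1\}$, the modulus of $\psi$ is at least a constant times $|\lambda|^n$, by \eqref{growth} and \eqref{E}. So there is a univalent map $B:\Hp_1\to\Hp$ with
\begin{equation}\label{B}
F\circ\psi\circ B=\psi,\qquad B=\Psi+2\pi i\nu+q+o(1),\qquad B(\zeta_1)=\zeta_0.
\end{equation}
By Cauchy's estimate, $B'-\Psi'=o(d^{-n})$ on $\{\re\zeta\geq\frac34\re\xi_1\}$. By Koebe's theorem, $|\Psi(\zeta)-\Psi(\zeta_1)|$ is at least a constant times $\min\{1,d^{-n}|\zeta-\zeta_1|\}$. Hence
\begin{equation}\label{ratio}
B(\zeta)-\zeta_0=(1+o(1))\,(\Psi(\zeta)-\Psi(\zeta_1))\qquad(\zeta\in\Hp_1).
\end{equation}

The map $G:=\phi^{-1}\circ\psi\circ B$ is univalent on $\Hp_1$ and satisfies $F\circ\phi\circ G=\psi$ and $G(\zeta_1)=0$. By \eqref{loga}, $G'(\zeta_1)\to1/(S\tau)$. The distortion theorem therefore gives
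\begin{equation}\label{G}
G(\zeta_1+u)\to\frac{u}{S\tau}\qquad\text{locally uniformly in $u\in\C$, as }n\to\infty.
\end{equation}

The next proof uses the usual pullback construction of dynamic rays; compare \cite{RRRS}.

\begin{lem}[A fast escaping arc]\label{arc}
For large $n$, we can choose $\zeta_1$ and an injective path $\eta_1:[0,\infty)\to\Hp_1$ such that
\[
\eta_1(0)=\zeta_1,\qquad|\eta_1(t)-\xi_1-\tau t|\leq C_1,\qquad\psi(\eta_1)\subset\A(F).
\]
Moreover, there are integers $n_2\asymp d^n$ and $m_1$ with
\begin{equation}\label{zeta1}
\zeta_1=\Psi(\zeta^*)+n_2\tau+2\pi i(\nu+m_1)+q+o(1).
\end{equation}
\end{lem}

\begin{proof}
Let $C_0:=|\tau|+2\pi+1$ and $n_1:=n$. Write $\xi_j:=d^{n_j}\zeta^*$, so that $\Psi(\xi_j)=\Psi(\zeta^*)+n_j\tau$. The number $q$ varies by $o(1)$ with $\zeta_1$. So we can inductively choose integers $n_{j+1}$ and $m_j$, independent of $\zeta_1$, with
\[
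|\Psi(\xi_{j+1})+2\pi i(\nu+m_j)+q-\xi_j|\leq C_0.
\]
Then $n_{j+1}\asymp d^{n_j}$. Put $s_j(t):=d^{n_{j+1}}(d^t-1)$ and
\[
C_1:=C_0+1+\sup_{t\geq0}\bigl|\Psi(\zeta^*+\tau(d^t-1))-\Psi(\zeta^*)-\tau t\bigr|,
\]
which is finite by \eqref{sector}.

Consider the sequences $(\eta_j)_{j\geq1}$ of paths on $[0,\infty)$ with $|\eta_j(t)-\xi_j-\tau t|\leq C_1$. They form a complete metric space under the supremum over $j$ and $t$. Define an operator by replacing each $\eta_j$ by
\[
B\circ\eta_{j+1}\circ s_j+2\pi im_j.
\]
We have $\xi_{j+1}+\tau s_j(t)=d^{n_{j+1}}(\zeta^*+\tau(d^t-1))$. So \eqref{B} and the choice of $C_1$ show that the operator maps the space into itself. It contracts by a factor $O(d^{-n})$ and depends continuously on $\zeta_1$. Hence its fixed point $(\eta_j)$ depends continuously on $\zeta_1$. By Brouwer's theorem we can choose $\zeta_1$ with $\eta_1(0)=\zeta_1$. Then \eqref{zeta1} follows from \eqref{B}.

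By construction, $F(\psi(\eta_j(t)))=\psi(\eta_{j+1}(s_j(t)))$. On $\eta_j$, the modulus of $\psi$ is at least a constant times $|\lambda|^{n_j}$. As $n_{j+1}\asymp|\lambda|^{\rho n_j}$, \eqref{fast} gives $\psi(\eta_1)\subset\A(F)$.

Finally, suppose that $\eta_1(t)=\eta_1(t')$ with $t\neq t'$. Since $B$ is injective and $s_j'\geq2$, the paths $\eta_j$ take equal values at parameters whose distance tends to $\infty$ with $j$. This contradicts $|\eta_j(t)-\xi_j-\tau t|\leq C_1$.
\end{proof}

We fix this choice of $\zeta_1$ and define
\[
\eta_0:=B\circ\eta_1,\qquad h:=\psi\circ\eta_0,\qquad\hat h:=\phi^{-1}\circ h=G\circ\eta_1.
\]
Then $h$ is an arc in $\A(F)$ from the critical value $b=F(w)$ to $\infty$. By \eqref{sector} and \eqref{B},
\begin{equation}\label{eta0}
\eta_0(t)=\zeta_0+\tau\log_d(1+d^{-n}t)+O(1).
\end{equation}

\subsection{Preimages of the arc}

By \eqref{G}, for large $n$ we have
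\[
|\hat h(St)-t|\leq\frac{3C_1}{S|\tau|}\qquad(0\leq t\leq t_0).
\]
Since $G$ is univalent, we also have $|\hat h(t)|\geq t_0/2$ for $t\geq St_0$, if $S$ is large.

The map $L$ is equivalent to a power map near $w$ and is locally injective along the rest of $\ell_1^0$ and $\ell_2^0$. Moreover, $\hat h(t)\neq0$ for $t>0$. So, for large $S$, the arc $\hat h$ has two lifts $\ell_1,\ell_2$ under $L$ that start at $w$ and are close to $\ell_1^0(t/S)$ and $\ell_2^0(t/S)$ for $t\leq St_0$. After that they continue to $\infty$ in the tracts. They contain no critical points other than $w$, so they meet only at $w$. Thus
\[
\ell:=\ell_1\cup\ell_2
\]
is a Jordan curve through $\infty$. It satisfies $F(\ell)=h$, and hence $\ell\subset\A(F)$.

For $t\geq St_0$ we have $\ell_1(t)=\psi(\tilde h(t))$, where
\[
\tilde h=\log\hat h+\omega+O(1/|\hat h|).
\]
Here the logarithm is the continuous branch that is principal at $t=St_0$. Since $\hat h([0,St_0])\subset K_0$, the curve $\tilde h$ starts outside $\Hp_0$. Within $\Hp_0$, the set $E^{-1}(\hat h)$ coincides with $\tilde h+2\pi i\Z$. Also within $\Hp_0$, the set $\psi^{-1}(\ell)$ consists of $\tilde h$ and, if $\ell_2$ ends in $T$, of $\tilde h+2\pi im$.

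\begin{lem}[Position of the lift]\label{position}
The curve $\tilde h$ lies within distance $O(n^2)$ of the line $\tau\R$. Its part in the half-plane $\{\re\zeta>\re\zeta_0-\sqrt n\}$ lies within distance $o(1)$ of $\gamma+q$.
\end{lem}

\begin{proof}
We have $a\hat h=\psi(\eta_0)-\psi(\zeta_0)$. Together with \eqref{ratio}, this shows that for $t\geq St_0$
\begin{equation}\label{logh}
\log\hat h=\Theta_\psi(\eta_0,\zeta_0)+\Theta_\Psi(\eta_1,\zeta_1)+\Log(\eta_1-\zeta_1)-\log a+o(1)
\end{equation}
modulo $2\pi i$. At $t=St_0$ the right-hand side equals $\Log(\eta_1-\zeta_1)-\Log(S\tau)+o(1)$ by \eqref{loga}, and this is close to $\log t_0$. By continuity, \eqref{logh} holds exactly.

Where $|\eta_0|\geq n^2$, both $|\eta_0/\zeta_0|$ and $|\eta_1/\zeta_1|$ are large. So \eqref{Theta}, \eqref{ratio} and \eqref{logh} give
\[
\tilde h=\Psi(\eta_0)+q+o(1).
\]
By \eqref{eta0}, $\eta_0$ is within distance $O(n)$ of $\tau\R$. Hence $\Psi(\eta_0)$ is within distance $O(1/n)$ of $\gamma$.

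Where $|\eta_0|<n^2$, we have $\log|\eta_1|=O(n^2)$, and \eqref{logh} gives $\tilde h=O(n^2)$. There we also have $|a\hat h|\leq n^{O(1)}$, so $\re\tilde h\leq n\log d+O(\log n)$. This is less than $\re\zeta_0-\sqrt n$. Both claims follow.
\end{proof}

We say that a point of $\Hp_0\setminus\tilde h$ is \emph{below} $\tilde h$ if paths in $\Hp_0$ joining it to points far below $\tau\R$ have even intersection number with $\tilde h$. Otherwise it is \emph{above} $\tilde h$. We use the same terms for the translates $\tilde h+2\pi ik$.

Let $\eps'>0$ be fixed and $n$ large, and consider a point $\chi(x,y)+q$ with real part at least $\re\zeta_0-1$. Letting $y$ tend to $\pm\infty$ and using \eqref{chi} and Lemma \ref{position}, we see that for every $k\in\Z$
\begin{equation}\label{sides}
\chi(x,y)+q\ \text{ is }
\begin{cases}
\text{above }\tilde h+2\pi ik&\text{if }y\geq k+\eps',\\
\text{below }\tilde h+2\pi ik&\text{if }y\leq k-\eps'.
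\end{cases}
\end{equation}
By \eqref{loga} we have $\zeta_0=\chi(x_*+n,y_*)+q+o(1)$. So $\zeta_0$ is above $\tilde h$ and below $\tilde h+2\pi ik$ for all $k\geq1$. This is the purpose of \eqref{zeta0}.

\begin{lem}[A thin domain around the singular set]\label{thin}
For large $n$ there is a domain $W$ with
\[
\phi(K_0)\cup h\subset W\qquad\text{and}\qquad\partial W\subset F^{-1}(\ell),
\]
such that every $z\in W$ with $|z|\geq|\lambda|^n$ has a logarithm within distance $o(1)$ of $\gamma$.
\end{lem}

\begin{proof}
The set $Y:=\phi(K_0)\cup h$ is connected, and $F(Y)=\psi(G^{-1}(K_0)\cup\eta_1)$. By \eqref{G} and Lemma \ref{arc}, $\psi^{-1}(F(Y))$ lies within bounded distance of $\{\xi_1+\tau t:t\geq0\}$. This half-line is below $\tau\R$, at a distance comparable to $d^n$. By Lemma \ref{position} and \eqref{eta0}, $F(Y)$ meets neither $\ell$ nor $h$. Since $F(\ell)=h$, the set $Y$ does not meet $\ell$ either.

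The point $\zeta_1$ is below $\tilde h$, while $\zeta_0$ is above it. If $\ell_2$ ends in $T$, then both points are below $\tilde h+2\pi im$. So a path in $\psi(\Hp_0)$ from $b$ to $F(b)$ has odd intersection number with $\ell$. Hence $\ell$ separates $Y$ from $F(Y)$.

Let $V$ be the component of $\C\setminus\ell$ containing $F(Y)$, and let $W$ be the component of $F^{-1}(V)$ containing $Y$. As $V\cap Y=\emptyset$, the set $L(W)$ avoids $K_0\cup\hat h$. Since $b\in W$, it follows that $W\subset\psi(\Hp_0)$ and that $\psi^{-1}(W)$ is above $\tilde h$ and below $\tilde h+2\pi i$. So every $\zeta\in\psi^{-1}(W)$ is within distance $O(n^2)$ of $\tau\R$.

If $|\zeta|<n^3$, then $|\psi(\zeta)|\leq n^{O(1)}<|\lambda|^n$ by \eqref{koebe}. Otherwise $\Psi(\zeta)$ is within distance $O(1/n)$ of $\gamma$.
\end{proof}

For $x\geq-N_1$ and $y\in\R$, put
\[
\Xi_n(x,y):=G\bigl(\chi(x+n_2,\,y+\nu+m_1)+q\bigr).
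\]
By \eqref{zeta1}, the argument of $G$ equals $\zeta_1+\chi(x,y)-\Psi(\zeta^*)+o(1)$, and so lies in $\Hp_1$. Thus $\Xi_n$ is an embedding, and $\Xi_n\to\Xi$ locally uniformly by \eqref{G}.

\begin{lem}[Comb or strip]\label{cells}
Let $n$ be large, and let $\sigma$ be a path such that $F^3(\sigma)$ avoids $\partial W$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\dist(y,\Z)<\eps$ whenever $\Xi_n(x,y)\in L(\sigma)$;
\item[(ii)] there is $j\in\Z$ such that $j-\eps<y<j+1+\eps$ whenever $\Xi_n(x,y)\in L(\sigma)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $z\in\sigma$ and $L(z)=\Xi_n(x,y)$. Since $F\circ\phi\circ G=\psi$, and by \eqref{Fpsi}, we have
\[
F^2(z)=\psi\bigl(\chi(x+n_2,y+\nu+m_1)+q\bigr),\qquad F^3(z)=e^{\chi(x+n_2,y)}(1+o(1)).
\]
If $F^3(\sigma)\subset W$, then (i) follows from Lemma \ref{thin} and the uniform continuity of $\chi^{-1}$.

Otherwise $F^3(\sigma)$ avoids $W$, so $L(F^2(\sigma))$ avoids $K_0\cup\hat h$. We may assume that a point $z$ as above exists. Then $F^2(\sigma)\subset\psi(\Hp_0)$. For each $k$, the path $\psi^{-1}(F^2(\sigma))$ lies entirely above or entirely below $\tilde h+2\pi ik$. By \eqref{sides}, for each integer $k$ the values of $y$ that occur are either all greater than $k-\eps$ or all less than $k+\eps$. This gives (ii).
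\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n$ so large that the preceding lemmas hold. By (a)--(c) we may also assume the following:
\begin{itemize}
\item $K_0\subset\Xi_n((-N_1+2,N_1-2)^2)$;
\item the points $\Xi_n(0,\frac12)$ and $\Xi_n(0,\frac32)$ lie in $K_0$;
\item (b) holds for $\Xi_n$ with distance less than $\delta$, and (c) holds for $\Xi_n$.
\end{itemize}
Constants may now depend on $n$.

We verify the hypothesis of Proposition \ref{crit} for $F$, with the closed set $H:=F^{-4}(\ell)\subset\A(F)$ and $\kappa:=10\rho+2$. Suppose that $r$ is large and that $\sigma$ is a path from $\Circ_r$ to $\Circ_{r^\kappa}$ which avoids $H$ and on which $|F|<\M(F,r)^\kappa$. By \eqref{growth}, we have $g\circ L=O(r^\rho)$ on $\sigma$. Moreover, Lemma \ref{cells} applies to $\sigma$.

\emph{Step 1: shortening the path.} In either case of Lemma \ref{cells}, there is $y_0\in\{\frac12,\frac32\}$ such that $L(\sigma)$ avoids the arc
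\[
\alpha(x):=\Xi_n(x,y_0),\qquad x\geq0.
\]
This arc starts in $K_0$. Using \eqref{B}, and applying \eqref{sector} twice, we get
\[
\log\alpha(x)=\tau\log_d\log x+O(1)\qquad\text{as }x\to\infty.
\]
Consider the part of $\alpha$ after its last visit to $K_0$. In the coordinate $\zeta$ of any tract, its lifts are translates of each other by $2\pi i\Z$, and each stays within bounded distance of a line parallel to $\tau\R$.

A subpath of $\sigma$ on which $g\circ L\geq x_0$ lies in a tract, between two consecutive lifts. It satisfies $\re\zeta=O(r^\rho)$, so its diameter in the coordinate $\zeta$ is $O(r^\rho)$. By \eqref{koebe}, $\log|z|$ varies by at most $5\rho\log r$ along it.

Hence $L(\sigma)$ meets $K_0$. We discard the parts of $\sigma$ before the first and after the last time this happens. The remaining path, still called $\sigma$, joins $\{|z|\leq r^{1+5\rho}\}$ to $\{|z|\geq r^{2+5\rho}\}$, and its endpoints are mapped into $K_0$.

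\emph{Step 2: removing excursions.} Let $D:=\Xi_n(Q)$. In case (i) of Lemma \ref{cells}, put $O':=O$. In case (ii) we have $-N_1<j\leq N_1-2$, since $L(\sigma)$ meets $K_0$, and we let $O'$ be the $\delta$-neighbourhood of $I_{j/S}$. In both cases $L(\sigma)\cap D\subset O'$, and $L(\sigma)$ avoids the top and bottom sides of $D$.

An \emph{excursion} is a part of $L\circ\sigma$ that has its endpoints on $\partial D$ and otherwise lies outside $D$. We claim that each excursion is homotopic in $\C\setminus K$, with fixed endpoints, to a path in $O'$.

Suppose first that one endpoint lies on the right side of $D$. By Lemma \ref{cells}, the excursion stays in a half-strip $\Xi_n([U,\infty)\times J)$ with $U=N_1$. Here $J=(k-\eps,k+\eps)$ for an integer $k$ in case (i), and $J=(j-\eps,j+1+\eps)$ in case (ii). So it is homotopic to an arc in $\Xi_n(\{N_1\}\times J)\subset O'$.

Otherwise both endpoints lie on the left side. The excursion then lies in the simply connected set
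\[
\C\setminus\bigl(\operatorname{int}D\cup\alpha([N_1,\infty))\bigr).
\]
So it is homotopic to the arc of the left side between its endpoints. This arc lies in $O'$, by (c) in case (i) and by (b) in case (ii). The claim follows.

\emph{Step 3: conclusion.} As $L$ is a covering over $\C\setminus K$, these homotopies lift. So the two points of $\sigma$ at the ends of an excursion lie in the same component of the open set $L^{-1}(O')$.

On the closed set of times at which $L(\sigma(t))\in D$, the component of $L^{-1}(O')$ containing $\sigma(t)$ is locally constant. It is the same at both ends of each complementary interval, and is therefore constant. Thus $L^{-1}(O')$ contains a path from $\Circ_{r^{1+5\rho}}$ to $\Circ_{r^{2+5\rho}}$. For large $r$ this contradicts the choice of $O$ and $\delta$.

By Proposition \ref{crit}, $\A(F)$ and $\I(F)$ are spiders' webs.
\end{proof}

\subsection{Applications}

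\begin{proof}[Proof of Corollary \ref{cor}]
In case (i) the hypothesis of Theorem \ref{main} is vacuous.

In case (ii), the other fixed point is repelling and is the landing point of at least two rays. Among the sectors bounded by these rays, let $U$ be the one containing $z_0$. It contains $0$ but not the critical value, and the branch $f$ of $p^{-1}$ that fixes $z_0$ maps $U$ into itself; see \cite{Mi2}. Each $f^k(U)$ is a side of a cut. So a non-repelling periodic point that is not separated from $z_0$ lies in every $f^k(U)$, and is therefore periodic under $f$. This is impossible, since $f^k\to z_0$ in $U$ by the Schwarz lemma.

Now let $p$ be postcritically finite. We use the following facts from \cite{DH}. The set $K$ is locally connected, and the non-repelling periodic points are the centres of the periodic bounded Fatou components. Each such component $U$ is a Jordan domain that meets the postcritical set only at its centre $x$. The first return map on $\overline U$ is conjugate to a power map.

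In case (iii), consider the regulated tree spanned by $z_0$ and the critical orbits. It is finite and forward invariant. So it meets $\partial U$ in a finite set, which consists of periodic or preperiodic points. Let $y\neq z_0$ be the point at which the arc from $z_0$ to $x$ in this tree first meets $\overline U$. Then $y$ separates $z_0$ from $x$ in $K$, so two of the rays landing at $y$ form a cut that separates them. Theorem \ref{main} applies.

Finally, let $z_0$ be on the boundary of a bounded Fatou component $U$. Replacing $U$ by a forward image and $p$ by an iterate, we may assume that $p(U)=U$. Then a fixed internal ray of $U$ lands at $z_0$. Let $\tilde U$ be the component of $L^{-1}(U)$ containing the lift of this ray that ends at $0$. Then $\lambda\tilde U\subset\tilde U$.

The centre $x$ is the only singular value of $L$ in $U$. So either $\tilde U$ contains exactly one preimage $u$ of $x$, or $L:\tilde U\to U\setminus\{x\}$ is a universal covering. The first alternative is impossible, since $\lambda u$ would be a second preimage. Hence every function $aL+b$ has a logarithmic singularity over a finite value, and the last statement follows from Theorem \ref{known}(ii).
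\end{proof}

For $-3/4\leq c<0$, the larger fixed point of $z^2+c$ lies on the boundary of an attracting or parabolic basin, and Theorem \ref{main} does not apply. Real symmetry provides a substitute.

\begin{prop}\label{real}
Let $p(z)=z^2+c$ with $-1<c<0$, and let $L$ be the linearizer at the larger fixed point with $L'(0)=1$. Then $\A(L+b)$ and $\I(L+b)$ are spiders' webs for all large real $b$.
\end{prop}

\begin{proof}
The function $L$ is real, $L(\R)\subset[c,\infty)$, and $\log L(x)\asymp x^\rho$ as $x\to+\infty$. By \eqref{fast}, $F:=L+b$ satisfies $\R\subset\A(F)$ for large $b$.

The postcritical set lies in $[c,c^2+c]$. So the branch of $L^{-1}$ that maps $z_0$ to $0$ is defined near the closed right half-plane. It maps the boundary of $\{z\in\D_3:\re z>0\}$ to a Jordan curve $\Gamma$ around $0$. Since $p(i\R)\subset\R$, at each point of $\lambda^k\Gamma$ with $k\geq1$ either $L$ is real or $g\circ L$ is at least a constant times $2^k$. Choosing $\lambda^k\asymp r^2$, we see that Proposition \ref{crit} applies with $H=F^{-1}(\R)$ and $\kappa=3$.
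\end{proof}

Together with Corollary \ref{cor}, this shows that the conjecture fails for a conjugate of $z^2+c$ whenever $-2\leq c<0$, while it holds for all conjugates of $z^2$.

\end{document}
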